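# Bottom-spectrum rigidity for scalar curvature by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bei and Cecchini proved a sharp inequality between scalar curvature and the bottom of the spectrum of the universal cover, with rigidity in the equality case, for closed spin manifolds carrying a suitable two-form with exact lift. We give a short proof of the full theorem. The known rigidity proofs translate almost harmonic spinors by deck transformations, extract a limit spinor, and finish with a separate characterization of hyperbolic space. We replace these steps by integration by parts against the given spinors and the Bianchi identities.

## 1. Introduction

For a Riemannian covering $\pi:X\to M$ of a closed $n$-manifold, put

$$
\lambda_0=\inf_{0\ne u\in C_c^\infty(X)}\frac{\int_X|\nabla u|^2}{\int_X u^2},
\qquad k=\frac{2\sqrt{\lambda_0}}{n-1}.
$$

Thus $\frac{4n}{n-1}\lambda_0=n(n-1)k^2$. We prove the main theorem of [BC].

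**Theorem 1 (Bei–Cecchini).** *Let $(M,g)$ be a closed connected spin manifold of dimension $n=2m\ge4$, with universal cover $\pi:X\to M$. Let $\omega$ be a closed real two-form on $M$ such that $\pi^*\omega$ is exact and*

$$
\int_M\widehat A_q(M)\wedge\omega^p\ne0\quad\text{for some }p\ge1,\ q\ge0\text{ with }2p+4q=n.
$$

*Then*

$$
\min_M\operatorname{scal}\le-\frac{4n}{n-1}\lambda_0 .
$$

*If equality holds, then:*

1. $\operatorname{Ric}=-\frac{4\lambda_0}{n-1}g$;
2. *if $\lambda_0>0$, then $X$ is real hyperbolic space of curvature $-4\lambda_0/(n-1)^2$;*
3. *if $\lambda_0=0$ and $\int_M\omega^m\neq0$, then $X$ is Euclidean space.*

### Earlier results

The first inequality of this kind is due to Ono [On]. The sharp constant is due to Davaux [Da], and Liu [Li] gave extensions to complete manifolds. X. Wang [Wa] proved hyperbolic rigidity under a Ricci lower bound. Munteanu–Wang [MW] treated scalar curvature bounds in dimension three.

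J. Wang and Zhu worked under topological hypotheses that put $0$ in the spectrum of the untwisted Dirac operator of $X$. They showed that equality forces constant scalar curvature [WZ1] and, for $\lambda_0>0$, hyperbolicity [WZ2]. Independently of [WZ2], Bei and Cecchini proved Theorem 1 and an untwisted companion theorem. These are the only two proofs of the hyperbolic rigidity in all dimensions that I know of, and only [BC] treats the two-form hypothesis.

### What is new

The contribution is the proof. It establishes the following more general statement.

**Theorem 2.** *Let $(M^n,g)$, $n\ge3$, be closed and connected. Let $X\to M$ be a connected Riemannian covering such that $X$ is spin, with spinor bundle $\Sigma$. Suppose there are Hermitian vector bundles $V_j\to X$, with unitary connections of curvature $F_j$, and smooth sections $\psi_j$ of $\Sigma\otimes V_j$ such that*

$$
\|\psi_j\|_{L^2}=1,\qquad \|D\psi_j\|_{L^2}\to0,\qquad \sup_X|F_j|\to0 .
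$$

*Here $D$ is the twisted Dirac operator and $|F_j|$ is the operator norm. Then*

$$
\min_M\operatorname{scal}\le-n(n-1)k^2 .
$$

*If equality holds, then $\operatorname{Ric}=-(n-1)k^2g$. If moreover $k>0$, then $g$ has constant sectional curvature $-k^2$.*

The bundles may have unbounded rank and need not carry any action of the deck group. The covering need not be normal.

The idea is to call a tensor *negligible* if it tends to zero in $L^1$ of the probability measures $|\psi_j|^2\,d\mathrm{vol}$. In the equality case, derivatives of negligible tensors are negligible, and a negligible tensor pulled back from $M$ is zero. We can therefore do ordinary tensor calculus modulo negligible tensors, wherever the mass of $\psi_j$ happens to lie. The proofs compare as follows.

| Step | Bei–Cecchini | Wang–Zhu | This paper |
|---|---|---|---|
| Inequality | Refined Kato inequality | Refined Kato inequality | Expanding one square |
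| Constant scalar curvature | Ground-state transform and Poincaré inequalities on translates of a domain | Quantitative unique continuation | One test vector field |
| Einstein equation | Recentering, limit ground state, limit spinor, Brinkmann's criterion | Recentering, local limit spinor, equality in Kato's inequality | One integration by parts and the contracted Bianchi identity |
| Hyperbolicity | Cites a rigidity theorem of Ledrappier–Wang [LW] | Cites the rigidity theorem of [Wa] | Second Bianchi identity |

Several ingredients come from earlier work. The modified connection (4) is the "Kato defect" of a ground state used in [BC], and such conformal modifications go back to Hijazi [Hi]. Lemma 3(d) uses a Hopf-type exponential barrier. The use of the contracted Bianchi identity is in the spirit of Obata [Ob]. Section 5.2 is an infinitesimal form of the warped-product argument in [Wa]. The short topological deductions in Section 6 are the same as in [BC].

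## 2. Conventions and standard facts

We write $\Delta=\operatorname{div}\nabla$ and $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$. Symmetric two-tensors are identified with endomorphisms, and $(e_a)$ is a local orthonormal frame. On spinors, $\langle\cdot,\cdot\rangle$ is the real part of the Hermitian product. Unlabelled integrals are over $X$, and $\|\cdot\|$ is the $L^2$ norm. Constants $C$ do not depend on $j$.

Clifford multiplication is written by juxtaposition. It is skew-adjoint and satisfies $YY=-|Y|^2$. The element

$$
Y\wedge Z:=\tfrac12(YZ-ZY)=YZ+\langle Y,Z\rangle
$$

is also skew-adjoint. We use two textbook identities [LM, BHMMM]:

$$
D^2=\nabla^*\nabla+\tfrac14\operatorname{scal}+\mathcal F,
\qquad
\sum_a e_aR^\Sigma(e_a,Z)=\tfrac12\operatorname{Ric}(Z).
\tag{1}
$$

Here $R^\Sigma$ is the curvature of $\Sigma$, and $\mathcal F=\sum_{a<b}e_ae_bF(e_a,e_b)$ for a twisting bundle of curvature $F$.

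Call a smooth tensor field on $X$ **tame** if it and each of its covariant derivatives is bounded. Tensors pulled back from $M$ are tame. Sums, products, contractions and covariant derivatives of tame tensors are tame.

There is a smooth function $f>0$ on $X$ with $\Delta f=-\lambda_0f$. If $X$ is compact, take $f=1$. Otherwise apply [FS, Theorem 1]: on a complete noncompact manifold, a Schrödinger operator that is nonnegative on $C_c^\infty$ annihilates some positive function.

Cover $M$ by finitely many small coordinate balls and lift them to $X$. The equation for $f$ has the same coefficients on all lifts of a given ball. The Harnack inequality and interior elliptic estimates [GT, Chapters 6 and 8] therefore give $|\nabla^\ell f|\le C_\ell f$ on $X$ for every $\ell$. Hence the gradient field

$$
w=\tfrac{2}{n-1}\nabla\log f
$$

is tame. The equation for $f$ becomes

$$
\operatorname{div}w=-\tfrac{n-1}{2}\,(k^2+|w|^2).
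\tag{2}
$$

The three tensors that we want to show vanish are

$$
\begin{gathered}
S=\operatorname{scal}+n(n-1)k^2,\qquad E=\operatorname{Ric}+(n-1)k^2g,\\
W(Y,Z)U=R(Y,Z)U+k^2\big(\langle Z,U\rangle Y-\langle Y,U\rangle Z\big).
\end{gathered}
\tag{3}
$$

All three are pulled back from $M$. We have $\operatorname{tr}E=S$, and $W=0$ means that the sectional curvature is $-k^2$.

In proving Theorem 2 we may assume that each $\psi_j$ has compact support. Indeed, by completeness there is a compactly supported cutoff $0\le\chi_j\le1$ with $|\nabla\chi_j|\le1/j$ and $\|\chi_j\psi_j\|\ge\frac12$. Then $\|D(\chi_j\psi_j)\|\le\|D\psi_j\|+1/j$, and we renormalize. This justifies every integration by parts below.

## 3. The inequality

On $\Sigma\otimes V_j$ define the connection

$$
\widehat\nabla_Y=\nabla_Y-A_Y,\qquad
A_Y=\tfrac{n-1}{2}\langle w,Y\rangle+\tfrac12\,Y\wedge w
=\tfrac n2\langle w,Y\rangle+\tfrac12\,Yw .
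\tag{4}
$$

The first expression for $A$, in a frame in which $w$ is a multiple of $e_1$, gives

$$
\sum_a|A_{e_a}\psi|^2=\Big(\tfrac{(n-1)^2}{4}+\tfrac{n-1}{4}\Big)|w|^2|\psi|^2=\tfrac{n(n-1)}4|w|^2|\psi|^2 .
$$

The second gives

$$
2\sum_a\langle\nabla_{e_a}\psi,A_{e_a}\psi\rangle=\tfrac n2\,w(|\psi|^2)-\langle D\psi,w\psi\rangle .
$$

For compactly supported $\psi$, expanding the square and integrating by parts yields

$$
\|\widehat\nabla\psi\|^2=\|\nabla\psi\|^2+\int\Big(\tfrac n2\operatorname{div}w+\tfrac{n(n-1)}4|w|^2\Big)|\psi|^2+\int\langle D\psi,w\psi\rangle .
$$

By (2), the expression in parentheses equals $-\frac14n(n-1)k^2$. The Lichnerowicz formula in (1) now gives

$$
\|\widehat\nabla\psi\|^2+\frac14\int S|\psi|^2
=\|D\psi\|^2+\int\langle D\psi,w\psi\rangle-\int\langle\mathcal F\psi,\psi\rangle .
\tag{5}
$$

For $\psi=\psi_j$ the right side tends to $0$, because $w$ is bounded. Hence $\min S\le0$. This is the inequality of Theorem 2.

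**In Sections 4 and 5 we assume equality**, so that $S\ge0$. Then (5) and the boundedness of $A$ give

$$
\|\widehat\nabla\psi_j\|\to0,\qquad\int S|\psi_j|^2\to0,\qquad\|\nabla\psi_j\|\le C .
\tag{6}
$$

## 4. Negligible tensors

Let $\mu_j$ be the probability measure $|\psi_j|^2\,d\mathrm{vol}$. Call a tame tensor $T$ **negligible** if

$$
\int|T|\,d\mu_j\to0 .
$$

Write $T\approx T'$ if $T-T'$ is negligible. A formula containing $\approx$ and free vectors $Y,Z$ is a statement about tensors in those arguments. For a vector field $\xi$, put

$$
\operatorname{div}_w\xi=\operatorname{div}\xi+(n-1)\langle w,\xi\rangle .
$$

**Lemma 3.**

(a) *Sums and contractions of negligible tensors are negligible, as are their products with tame tensors. A tame tensor $T$ is negligible if and only if $|T|^2$ is.*

(b) *If $T\approx0$, then $\nabla T\approx0$.*

(c) *If $\xi$ is a tame vector field, then $\int\operatorname{div}_w\xi\,d\mu_j\to0$.*

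(d) *If $T$ is pulled back from $M$ and $T\approx0$, then $T=0$.*

*Proof.* (a) This follows from boundedness and the Cauchy–Schwarz inequality.

(b) Integrate by parts, and use tameness and (6):

$$
\begin{aligned}
\int|\nabla T|^2d\mu_j
&=\int\langle T,\nabla^*\nabla T\rangle\,d\mu_j-2\int\sum_a\langle T,\nabla_{e_a}T\rangle\langle\nabla_{e_a}\psi_j,\psi_j\rangle\\
&\le C\Big(\int|T|^2d\mu_j\Big)^{1/2}\big(1+\|\nabla\psi_j\|\big)\longrightarrow0 .
\end{aligned}
$$

(c) Since $\xi\wedge w$ is skew-adjoint, (4) gives

$$
\operatorname{div}(|\psi_j|^2\xi)=|\psi_j|^2\operatorname{div}_w\xi+2\langle\widehat\nabla_\xi\psi_j,\psi_j\rangle .
$$

Integrate and use (6).

(d) Suppose $T\neq0$, and scale it so that $|T|^2$ has mean value $1$ on $M$. Solve $\Delta u=1-|T|^2$ on the closed connected manifold $M$, and lift $u$ to $X$. Set

$$
\alpha=\tfrac12(n-1)^2\sup|w|^2,\qquad \xi=e^{\alpha u}\nabla u .
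$$

Since $(n-1)|w||\nabla u|\le\frac12+\alpha|\nabla u|^2$, we have

$$
\operatorname{div}_w\xi
=e^{\alpha u}\big(1-|T|^2+\alpha|\nabla u|^2+(n-1)\langle w,\nabla u\rangle\big)
\ge e^{\alpha u}\big(\tfrac12-|T|^2\big).
$$

Integrate against $\mu_j$ and let $j\to\infty$. By (c) and $T\approx0$ we get $0\ge\frac12\min_Me^{\alpha u}$, a contradiction. ∎

By (6), $S\approx0$. Lemma 3(d) gives $S=0$. With the contracted Bianchi identity, this yields

$$
\operatorname{tr}E=0,\qquad\operatorname{div}E=0 .
\tag{7}
$$

The next lemma is an integrated form of the fact that a parallel spinor forces the Ricci curvature to vanish. Define tame symmetric tensors $B,Q$ and a function $\beta$ by

$$
BY=\nabla_Yw-\langle w,Y\rangle w+\tfrac12(k^2+|w|^2)Y,\qquad
\beta=\operatorname{tr}B,\qquad
Q=E-(n-2)B-\beta g .
$$

The tensor $Q$ is the Ricci tensor of $f^{4/(n-1)}g$, although we do not need this.

**Lemma 4.** $Q\approx0$.

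*Proof.* The curvature of $\widehat\nabla$ is

$$
\widehat R(Y,Z)=R^\Sigma(Y,Z)+F_j(Y,Z)-(\nabla_YA)_Z+(\nabla_ZA)_Y+[A_Y,A_Z].
$$

The symmetry of $\nabla w$ and the Clifford relation $wZw=|w|^2Z-2\langle w,Z\rangle w$ give, respectively,

$$
\begin{aligned}
-(\nabla_YA)_Z+(\nabla_ZA)_Y&=\tfrac12\big(\nabla_Yw\wedge Z+Y\wedge\nabla_Zw\big),\\
[A_Y,A_Z]&=\tfrac12\big(|w|^2\,Y\wedge Z-\langle w,Y\rangle\,w\wedge Z-\langle w,Z\rangle\,Y\wedge w\big).
\end{aligned}
$$

The sum of these two lines is $\frac12(BY\wedge Z+Y\wedge BZ-k^2\,Y\wedge Z)$. Now contract, using (1) and

$$
\sum_ae_a(e_a\wedge Z)=-(n-1)Z,\qquad\sum_ae_a(Be_a\wedge Z)=BZ-\beta Z .
$$

The result is

$$
\sum_ae_a\widehat R(e_a,Z)=\tfrac12\,Q(Z)+\sum_ae_aF_j(e_a,Z),
\tag{8}
$$

where the vector $Q(Z)$ acts by Clifford multiplication.

Write $\psi=\psi_j$ and $\theta=\widehat\nabla\psi$. By the definition of curvature,

$$
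\widehat R(Y,Z)\psi=(\nabla_Y\theta)(Z)-(\nabla_Z\theta)(Y)-A_Y\theta(Z)+A_Z\theta(Y).
$$

Apply (8) to $\psi$ with $Z=e_b$, take the inner product with $Q(e_b)\psi$, and sum over $b$. Since $\sum_b|Q(e_b)\psi|^2=|Q|^2|\psi|^2$, we obtain

$$
\tfrac12|Q|^2|\psi|^2\le\langle\nabla\theta,\Xi\rangle+C|\theta||\psi|+C|F_j||\psi|^2,
$$

where $\Xi(Y,Z)=\big(Z\,Q(Y)-Y\,Q(Z)\big)\psi$. As $Q$ is tame, $|\nabla^*\Xi|\le C(|\psi|+|\nabla\psi|)$. One integration by parts and (6) give

$$
\int|Q|^2d\mu_j\le C\|\widehat\nabla\psi_j\|\big(1+\|\nabla\psi_j\|\big)+C\sup|F_j|\longrightarrow0 . \qquad ∎
$$

## 5. Rigidity

From now on we use only (2), (7), and Lemmas 3 and 4.

### 5.1. The metric is Einstein

By (2) and the identity $\nabla_ww=\frac12\nabla|w|^2$ for gradient fields,

$$
\beta=\tfrac12(k^2-|w|^2),\qquad Bw=\beta w-\nabla\beta,\qquad\operatorname{div}_ww=-(n-1)\beta .
\tag{9}
$$

By (7), $\operatorname{tr}Q=-2(n-1)\beta$. Lemma 4 therefore gives

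$$
\beta\approx0,\qquad E\approx(n-2)B .
\tag{10}
$$

By (9) and Lemma 3(b), $Bw\approx0$, and hence $Ew\approx0$. Take the divergence, using Lemma 3(b) and (7):

$$
0\approx\operatorname{div}(Ew)=\langle E,\nabla w\rangle=\langle E,B\rangle+\langle Ew,w\rangle\approx\frac{|E|^2}{n-2}.
$$

Thus $E\approx0$, and $E=0$ by Lemma 3(d).

### 5.2. If $k>0$, the curvature is constant

Since $E=0$, (9) and (10) give $B\approx0$ and $|w|^2\approx k^2$. Therefore

$$
\nabla_Zw\approx\langle w,Z\rangle w-k^2Z .
\tag{11}
$$

Differentiate (11) and substitute (11) into the result:

$$
\nabla^2_{Y,Z}w\approx\langle\nabla_Yw,Z\rangle w+\langle w,Y\rangle\langle w,Z\rangle w-k^2\langle w,Z\rangle Y .
$$

The first two terms on the right are symmetric in $Y$ and $Z$. Antisymmetrizing gives $W(Y,Z)w\approx0$. By the pair symmetry of curvature tensors, $W(w,Z)\approx0$. Differentiate this relation and use (11) again:

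$$
(\nabla_YW)(w,Z)\approx-W(\nabla_Yw,Z)\approx k^2\,W(Y,Z).
$$

Since $\nabla W=\nabla R$, the second Bianchi identity gives

$$
(\nabla_wW)(Y,Z)=(\nabla_YW)(w,Z)-(\nabla_ZW)(w,Y)\approx2k^2\,W(Y,Z).
$$

Together with (9) and $\beta\approx0$, this shows that

$$
\operatorname{div}_w(|W|^2w)=2\langle\nabla_wW,W\rangle-(n-1)\beta|W|^2\approx4k^2|W|^2 .
$$

By Lemma 3(c), $k^2\int|W|^2d\mu_j\to0$. If $k>0$, then $W\approx0$, and $W=0$ by Lemma 3(d). This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 1

We need two classical results. Both are also quoted without proof in [BC].

**Gromov's twisted $L^2$-index theorem** ([Gr, §2.3]; see also [Ba, §8.2] and [Ma]). *Let $M$ be a closed even-dimensional spin manifold with universal cover $\pi:X\to M$. Let $\omega$ be a real two-form on $M$ with $\pi^*\omega=d\eta$, where $\eta$ is real. For $s\in\mathbb R$, let $D_s$ be the Dirac operator of $X$ twisted by the line bundle $(X\times\mathbb C,\,d+is\eta)$. Let $K_s^\pm$ be the smooth kernels of the orthogonal projections onto its $L^2$ harmonic spinors of chirality $\pm$. Then the functions $\operatorname{tr}K_s^\pm(x,x)$ descend to $M$, and*

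$$
\int_M\big(\operatorname{tr}K_s^+(x,x)-\operatorname{tr}K_s^-(x,x)\big)\,d\mathrm{vol}=\int_M\widehat A(M)\wedge e^{-s\omega/2\pi}.
\tag{12}
$$

**Structure of closed Ricci-flat manifolds** ([FW, Theorem 4.5], a consequence of the Cheeger–Gromoll splitting theorem). *A closed connected Ricci-flat manifold has a finite Riemannian cover $T^d\times N$, where $T^d$ is a flat torus and $N$ is closed and simply connected.*

*Proof of Theorem 1.* The right side of (12) is a polynomial in $s$. Its $s^p$-coefficient is a nonzero multiple of $\int_M\widehat A_q(M)\wedge\omega^p$, so it has only finitely many zeros. Choose $s_j\to0$ avoiding them. Then $D_{s_j}$ has a smooth harmonic spinor $\psi_j$ with $\|\psi_j\|=1$. The twisting curvatures $is_j\pi^*\omega$ tend to zero uniformly, since $M$ is compact.

Theorem 2 now gives the inequality and assertion 1. It also gives assertion 2, because $X$ is complete and simply connected.

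In assertion 3, $M$ is Ricci-flat by assertion 1. Pull $\omega$ back to a finite cover $T^d\times N$ as above. Since $N$ is simply connected,

$$
H^2(T^d\times N;\mathbb R)=H^2(T^d;\mathbb R)\oplus H^2(N;\mathbb R),
$$

and the inclusion of a factor $\{t\}\times N$ lifts to $X$. As $\pi^*\omega$ is exact, the $H^2(N)$-component of $[\omega]$ vanishes. So $[\omega]$ comes from $T^d$, and $[\omega]^m\ne0$ forces $d=2m$. Hence $N$ is a point and $X$ is Euclidean space. ∎

### Other cases of Theorem 2

**Zero in the spectrum.** Suppose $n\ge3$ and $0$ lies in the $L^2$-spectrum of the untwisted Dirac operator of $X$. Since $C_c^\infty$ is a core for this operator, Weyl's criterion provides spinors $\psi_j$ as in Theorem 2, with $V_j$ the trivial flat line bundle. This proves the untwisted companion theorem of [BC], assuming only that $X$ is spin. Its converse assertions follow by taking the trace of $\operatorname{Ric}=-(n-1)k^2g$.

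**Almost flat bundles of arbitrary rank.** Suppose $M$ is spin of even dimension $n\ge4$. Suppose that finite connected covers $M_j\to M$ carry Hermitian bundles $V_j$ with unitary connections such that $\sup|F_j|\to0$ and $\int_{M_j}\widehat A(M_j)\wedge\operatorname{ch}(V_j)\ne0$. By Atiyah's $L^2$-index theorem [At], this integral is the $L^2$-index of the lifted twisted Dirac operator on the universal cover $X$. That operator therefore has a nonzero $L^2$ kernel, and all conclusions of Theorem 2 hold.
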